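\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Cf}{C_{facil}}
\newcommand{\Cs}{C_{ship}}
\newcommand{\Cb}{C_{backup}}
\newcommand{\Cw}{C_{worst}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\algbox}[2]{\begin{center}\fbox{\parbox{0.93\linewidth}{{\bf\boldmath Algorithm #1}#2}}\end{center}}

\begin{document}
\title{Tight and constant approximations for\\ robust fault tolerant facility location}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the {\em robust fault-tolerant facility location} problem, facilities are opened in advance, an adversary destroys up to $\alpha$ of them, and every client then uses its nearest surviving facility. The objective is the opening cost plus the worst-case shipping cost. The best ratio known for fixed $\alpha$ has been $\alpha+4$. We give a deterministic 2-approximation for a single failure and show that every smaller constant ratio is NP-hard. For every fixed $\alpha$ we give a 4.31-approximation, which removes the dependence of the ratio on the number of failures. When $\alpha$ is part of the input, we give a polynomial time $O(\log\alpha)$-approximation, and we show that under the Small-Set Expansion Hypothesis no constant ratio is possible.
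\end{abstract}

\section*{Introduction}

\subsection*{The robust fault-tolerant facility location problem}

An instance of {\em uncapacitated facility location (UFL)} is a network whose nodes have demands and opening costs. A solution opens facilities at some nodes, and pays for opening them and for shipping each demand from the nearest one. Chechik and Peleg \cite{CP} introduced a robust version, $\alpha\_$RFTFL, in which the shipping cost is measured after the most damaging failure of at most $\alpha$ open facilities. The case $\alpha=1$ is called RFTFL. They obtained ratio $6.5$ for RFTFL and ratio $1.5+7.5\alpha$ for fixed $\alpha>1$.

We determine the approximability of RFTFL exactly. There is a deterministic polynomial time 2-approximation (Theorem \ref{thm:two}), and ratio $2-\epsilon$ is NP-hard for every $\epsilon>0$ and every fixed $\alpha\ge1$ (Theorem \ref{thm:hardtwo}). For general $\alpha$ we achieve ratio $4.31$ in time $n^{O(\alpha)}$, and ratio $O(\log\alpha)$ in time polynomial in the input size (Theorem \ref{thm:alpha}). Under the Small-Set Expansion Hypothesis, a constant ratio cannot be achieved in polynomial time for unbounded $\alpha$ (Theorem \ref{thm:sse}).

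The exact threshold for fixed $\alpha\ge2$ remains open; our results place it between $2$ and $4.31$. The running time of the 2-approximation is a polynomial of very large degree, which we have not tried to optimize.

\subsection*{Related Work}

The journal version of \cite{CP} has ratios $6.464$ and $1.488+7.464\alpha$. Byrka, Ghodsi and Srinivasan \cite{BGS} obtained $\alpha+5+4/\alpha$ by rounding a linear program with one scenario per failure set. Li, Xu, Du and Xiu \cite{LXDX} obtained $5.236$ for one failure. Cai, Yang and Tang \cite{CYT} sharpened the analysis of \cite{BGS} to $\alpha+4$, which to our knowledge is the best previous bound for every $\alpha\ge 1$. All these algorithms treat $\alpha$ as a constant. Their linear growth is inherent in the scenario program: with $n$ nearly co-located facilities of unit cost, it opens each to extent $1/(n-\alpha)$, whereas $\alpha+1$ are needed.

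For UFL itself, the lower bound $1.463\ldots$ of Guha and Khuller \cite{GK} has recently been matched \cite{OAI,HMM}. Thus a single failure raises the threshold from $1.463\ldots$ to $2$. We use only the older $1.5$-approximation \cite{BA}. A different fault-tolerant model, in which a client pays for several connections at once, is studied in \cite{SS,BSS}. Finding the worst failure for a given set of facilities is the {\em interdiction median} problem of \cite{CSM}.

We borrow several techniques. Concentrating demand at facilities and choosing backups in disjoint balls comes from \cite{CP}, which builds on \cite{KPS}. Scaled and clustered randomized rounding comes from \cite{CS,BA,BGS}. Guessing the elements of large marginal value in order to obtain concentration is familiar from submodular optimization \cite{CVZ}. Disjoint bundles of fractional facilities are used for fault tolerance in \cite{YC,HHLLS}. Our inequalities for general $\alpha$ are in the spirit of knapsack cover inequalities, and are used in the round-or-cut manner of \cite{CFLP,ASS}. Section \ref{sec:wf} adapts the sparse covers of Awerbuch and Peleg \cite{AP}.

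\section{Preliminaries}

An instance is a connected graph on $V=\{1,\dots,n\}$ with positive edge lengths, demands $\omega(v)\ge0$ and opening costs $f(v)\ge0$, all rational. Let $d$ be the shortest path metric, with $d(v,\emptyset)=\infty$, and let $B(v,r)=\{i: d(v,i)\le r\}$. A {\em client} is a node of positive demand. The letter $v$ always ranges over clients. We assume that there is a client and that $n>\alpha$. For $R\subseteq V$ let
\[
\Cf(R)=\sum_{i\in R}f(i),\qquad \Cs(R)=\sum_v\omega(v)d(v,R),\qquad \Cw(R)=\max_{|F|\le\alpha}\Cs(R\setminus F).
\]
UFL asks to minimize $\Cf+\Cs$, and $\alpha\_$RFTFL asks to minimize $\Cf+\Cw$. For $\alpha=1$ we put $\Cb=\Cw-\Cs$, so that the objective is
\[
C_{RFTFL}(R)=\Cf(R)+\Cs(R)+\Cb(R).
\]
Its minimum is $C^*_{RFTFL}$. We write $S-p$ for $S\setminus\{p\}$. The symbol $0$ stands for ``no failure'', so $S-0=S$. For a vector $y$ we write $y(S)=\sum_{i\in S}y_i$ and $f\cdot y=\sum_i f(i)y_i$. Finally, $a_+=\max\{a,0\}$.

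\section{An optimal approximation algorithm for RFTFL}

Moving all clients to their facilities, as in \cite{CP}, distorts the backup cost by as much as the whole shipping cost. We avoid this by guessing a constant number of {\em dominant} facilities. Their failures are handled by a linear program. For every other facility, the distortion is a tiny fraction of the opening and shipping costs. These two costs are approximated within a factor below 2, and the slack pays for the distortion. Throughout this section,
\[
\alpha=1,\qquad \delta=10^{-4},\qquad \eta=\delta^3/15,\qquad \gamma=5/3,\qquad \lambda=1.94 .
\]

\subsection{Guessing the dominant facilities}\label{sec:guess}

\begin{lemma}\label{lem:radii}
One can compute in polynomial time a list of vectors $t=(t_v)$, one of which has the following property. There is a solution $R^*$ such that, with $N=\Cf(R^*)+\Cs(R^*)$ and $T=\sum_v\omega(v)t_v$,
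\[
d(v,R^*)\le t_v\ \text{ for all } v,\qquad T\le7N,\qquad C_{RFTFL}(R^*)\le C^*_{RFTFL}+2\delta N .
\]
\end{lemma}

\begin{proof}
Compute a UFL solution $R_0$ whose cost $C_0$ is at most twice the UFL optimum \cite{BA}. Then $C_0\le2N$ for any choice of $R^*$. Let $\varphi(s)$ be the set of clients served by $s\in R_0$; we may assume it is nonempty. Put
\[
c_s=\sum_{v\in\varphi(s)}\omega(v)d(v,s),\qquad \tau_s=\frac{f(s)+2c_s}{\omega(\varphi(s))} .
\]
Call $s$ {\em cheap} if $f(s)\le\delta C_0$. At most $1/\delta$ facilities of $R_0$ are not cheap.

Let $R^o$ be optimal for RFTFL, let $S$ be the set of cheap $s$ with $d(s,R^o)>\tau_s$, and let $R^*=R^o\cup S$. Fix $p\in V$ and $s\in S-p$. The clients of $\varphi(s)$ pay at least $\omega(\varphi(s))\tau_s-c_s=f(s)+c_s$ under $R^o-p$, and at most $c_s$ under $R^*-p$. Hence $\Cs(R^*-p)\le\Cs(R^o-p)-\Cf(S-p)$. This gives $C_{RFTFL}(R^*)\le C^*_{RFTFL}+\delta C_0$.

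For $v\in\varphi(s)$, put $t_v=d(v,s)+\tau_s$ if $s$ is cheap, and $t_v=d(v,s)+d(s,R^*)$ otherwise. Then $d(v,R^*)\le t_v$. There are at most $n^{1/\delta}$ possibilities for the unknown distances $d(s,R^*)$, and we list them all. A cheap $s$ contributes $f(s)+3c_s$ to $T$. Any other $s$ contributes at most $2c_s+\sum_{v\in\varphi(s)}\omega(v)d(v,R^*)$. So $T\le3C_0+\Cs(R^*)\le7N$.
\end{proof}

Fix such $t$ and $R^*$. Given a vector $u=(u_v)$ of {\em caps}, define the {\em gain} of a node $i$ over a set $Q$ by
\[
g_u(i,Q)=\sum_v\omega(v)\big(\min\{u_v,d(v,Q)\}-d(v,i)\big)_+ .
\]

\begin{lemma}\label{lem:greedy}
Let $c,\epsilon>0$, and suppose that $u_v-d(v,i)\le c\,t_v$ for all $v$ and all $i\in S$. Then there is $Q\subseteq S$ with $|Q|\le c/\epsilon$ such that $g_u(i,Q)\le\epsilon T$ for all $i\in S$.
\end{lemma}

\begin{proof}
Start with $Q=\emptyset$ and add nodes of $S$ whose gain exceeds $\epsilon T$ for as long as possible. Each step decreases $\sum_v\omega(v)\min\{u_v,d(v,Q)\}$ by more than $\epsilon T$. The total decrease is at most $cT$.
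\end{proof}

Apply the lemma with $u=4t$, $S=R^*$, $c=4$ and $\epsilon=\delta$. The resulting set $Q$ is the set of dominant facilities. The {\em scenarios} are the elements of $Q\cup\{0\}$, and there are at most $5/\delta$ of them. For $p\in Q$, let $p'$ be a node of $R^*-p$ nearest to $p$. For a scenario $p$ define the caps
\[
u^p_v=\begin{cases}d(v,p')&\text{if $p\in Q$ and $d(v,p)\le t_v$,}\\ 3t_v&\text{otherwise.}\end{cases}
\]
By the triangle inequality,
\begin{equation}\label{eq:window}
u^p_v-d(v,i)\le3t_v\qquad\text{whenever $p=0$ or $d(i,p)\ge d(p,p')$.}
\end{equation}
This covers all $i\in R^*-p$. So Lemma \ref{lem:greedy}, with $u=u^p$, $S=R^*-p$, $c=3$ and $\epsilon=\eta$, gives a set $Q_p\subseteq R^*-p$. Let $\bar Q$ consist of $Q$, all the nodes $p'$ and all the sets $Q_p$. It is a subset of $R^*$ of constant size.

Call a node $i$ {\em admissible} if
\begin{enumerate}
\item[(a)] $g_{4t}(i,Q)\le\delta T$,
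\item[(b)] $g_{u^p}(i,Q_p)\le\eta T$ for every scenario $p\ne i$, and
\item[(c)] $d(i,p)\ge d(p,p')$ for every $p\in Q-i$.
\end{enumerate}
Every node of $R^*$ is admissible. For admissible $i$, let
\[
K_i=\{v: d(v,i)\le3t_v\ \text{ and }\ d(v,Q)>4t_v\},\qquad W_i=\omega(K_i).
\]
These are the clients that we regard as concentrated at $i$. Each of them contributes at least $\omega(v)t_v$ to $g_{4t}(i,Q)$, so
\begin{equation}\label{eq:conc}
\sum_{v\in K_i}\omega(v)t_v\le\delta T .
\end{equation}
Call an admissible node $i$ {\em loaded} if $W_i>0$. Let $d_2(i)$ be the distance from $i$ to its second nearest node of $R^*$. Let $M$ be the maximum of $W_i\,d_2(i)$ over the loaded nodes, or $0$ if there are none.

\begin{lemma}\label{lem:M}
$M\le\Cb(R^*)+4\delta T$.
\end{lemma}

\begin{proof}
Let $i$ be loaded, and let the node of $R^*$ nearest to $i$ fail. The distance of a client $v\in K_i$ rises from at most $t_v$ to at least $d_2(i)-3t_v$, and no distance decreases. By (\ref{eq:conc}), $\Cb(R^*)\ge W_i\,d_2(i)-4\delta T$.
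\end{proof}

For loaded $i$ put
\[
e_i=\delta T/W_i,\qquad r_i=(M+6\delta T)/W_i,\qquad H_i=B(i,r_i).
\]
Then $r_i\ge6e_i$, and $H_i$ contains at least two nodes of $R^*$.

A {\em guess} consists of $t$, $Q$, the nodes $p'$, the sets $Q_p$ and the number $M$. Given the rest of the guess, $M$ has at most $n^2+1$ possible values. So there are polynomially many guesses. In the analysis we assume that the guess is correct.

\subsection{The relaxation and its rounding}\label{sec:lp}

For a scenario $p$ and $y\in[0,1]^V$, let
\[
L_p(y)=\sum_v\omega(v)\int_0^\infty\big(1-y(B(v,r)-p)\big)_+\,dr .
\]
The integral is the least cost of assigning $v$ fractionally to $V-p$, using each $i$ to extent at most $y_i$. After adding assignment variables, the following is therefore a linear program of polynomial size.
\begin{equation}\label{eq:lp}
\begin{array}{rll}
\text{minimize}&\lambda\, f\cdot y+\Lambda\\[2pt]
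\text{subject to}&\lambda L_0(y)+2M\le\Lambda,\\
&\lambda L_p(y)\le\Lambda&\text{for } p\in Q,\\
&y(B(v,t_v))\ge1&\text{for every client } v,\\
&y(H_i)\ge2&\text{for every loaded } i,\\
&y_i=1&\text{for } i\in\bar Q,\\
&y_i=0&\text{for every inadmissible } i,\\
&0\le y\le1 .
\end{array}
\end{equation}
Let $(y,\Lambda)$ be optimal. The indicator vector of $R^*$ is feasible, so Lemma \ref{lem:M} gives
\begin{equation}\label{eq:lpval}
\lambda\, f\cdot y+\Lambda\le\lambda N+2\Cb(R^*)+8\delta T .
\end{equation}

\algbox{$A_{round}(y)$}{
\begin{enumerate}
\item Let $P=\{i:\gamma y_i\ge1\}$. Put $x_i=\gamma y_i$ for $i\notin P$, and $x_i=0$ for $i\in P$.
\item Let $\rho_v$ be the least radius with $x(B(v,\rho_v))\ge1$, or $\infty$ if there is none. Scan the clients with finite $\rho_v$ by nondecreasing $\rho_v$. Select $v$ if $B(v,\rho_v)$ is disjoint from the balls of the clients selected earlier.
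\item For each selected $v$, choose a vector $0\le b\le x$ of total mass 1 supported in $B(v,\rho_v)$. Call it a {\em bundle}. The {\em blocks} are the bundles and, for each node $i$, the part of $x_i$ that lies in no bundle.
\item Independently, let each block $b$ open at most one node, choosing $i$ with probability $b_i$. Return the set $R_1$ consisting of $P$ and the opened nodes.
\end{enumerate}}

Note that $\bar Q\subseteq P$, that all nodes of $R_1$ are admissible, and that $\E\,\Cf(R_1)\le\gamma f\cdot y$. For every set $S$,
\begin{equation}\label{eq:avoid}
\Pr[\text{no block opens a node of }S]=\prod_b(1-b(S))\le e^{-x(S)} .
\end{equation}
If $\rho_v<\infty$, then $B(v,\rho_v)$ meets a selected ball of no larger radius. So $B(v,3\rho_v)$ contains the support of a bundle. A bundle always opens a node, and this node is outside $P$.

Suppose that $p$ is a scenario and $y(B(v,t_v)-p)\ge1$. Then either $B(v,t_v)$ meets $P-p$, or $\rho_v\le t_v$. Hence
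\begin{equation}\label{eq:anchor}
B(v,3t_v)\text{ contains a node of $P-p$ or the support of a bundle.}
\end{equation}
The supposition holds unless $p\in Q$ and $d(v,p)\le t_v$, and in that case we can use $p'\in P-p$. So in every outcome,
\begin{equation}\label{eq:cap}
d(v,R_1-p)\le u^p_v\qquad\text{for all $v$ and all scenarios $p$.}
\end{equation}
Let $Z_p=\Cs(R_1-p)$.

\begin{lemma}\label{lem:mean}
$\E Z_p\le\lambda L_p(y)$ for every scenario $p$.
\end{lemma}

\begin{proof}
Fix $v$. Let $D=d(v,P-p)$ and $Y(r)=\min\{1,y(B(v,r)-p)\}$. Put $a=\min\{D,\rho_v\}$ and $a'=\min\{D,3\rho_v\}$, so that $a\le a'\le3a<\infty$. We always have $d(v,R_1-p)\le a'$. For $r<a'$, (\ref{eq:avoid}) gives $\Pr[d(v,R_1-p)>r]\le e^{-\gamma Y(r)}$. By convexity, $e^{-\gamma Y}\le1-Y+e^{-\gamma}$ for $Y\in[0,1]$. Using this on $[a,a']$, we get
\[
\E\, d(v,R_1-p)\le\int_0^a\big(e^{-\gamma Y(r)}+2e^{-\gamma}\big)\,dr+\int_a^{a'}(1-Y(r))\,dr .
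\]
For $r<a$ we have $Y(r)<1/\gamma$. On $[0,1/\gamma]$ the convex function $e^{-\gamma Y}+2e^{-\gamma}$ is at most $\lambda(1-Y)$, because this holds at both ends: $1+2e^{-5/3}<1.38$ and $e^{-1}+2e^{-5/3}<0.75<0.4\lambda$. So $\E\, d(v,R_1-p)\le\lambda\int_0^\infty(1-Y(r))\,dr$. Multiply by $\omega(v)$ and sum.
\end{proof}

\begin{lemma}\label{lem:var}
$\operatorname{Var}Z_p\le3\eta T^2$ for every scenario $p$.
\end{lemma}

\begin{proof}
Let $Z_p^b$ be the value of $Z_p$ after block $b$ is resampled independently. The Efron--Stein inequality \cite[Theorem 3.1]{BLM} states that $\operatorname{Var}Z_p\le\E\sum_b(Z_p^b-Z_p)_+^2$.

Fix the original outcome. Assign each client to a nearest node of $R_1-p$. If that node is outside $P$, also assign the client to one block that opened it. Resampling $b$ can increase only the distances of clients assigned to $b$. By (\ref{eq:cap}) and $Q_p\subseteq P-p$, the new distance of $v$ is at most $\min\{u_v^p,d(v,Q_p)\}$. So if $b$ originally opened $i$, then
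\[
(Z_p^b-Z_p)_+\le\Delta_b:=\sum_{v\text{ assigned to }b}\omega(v)\big(\min\{u_v^p,d(v,Q_p)\}-d(v,i)\big)_+ .
\]
If $b$ opened nothing, put $\Delta_b=0$. The node $i$ is admissible and differs from $p$. Thus (b) gives $\Delta_b\le\eta T$, while (c) and (\ref{eq:window}) give $\sum_b\Delta_b\le3T$. Hence $\sum_b\Delta_b^2\le3\eta T^2$.
\end{proof}

\subsection{The backup facilities}

\algbox{$A_{backup}(R_1)$}{
\begin{enumerate}
\item Scan the loaded nodes by nonincreasing $W_i$. Select $i$ if $H_i$ is disjoint from the balls of the nodes selected earlier. Let $\mathcal Z$ be the set of selected nodes.
\item For each $z\in\mathcal Z$ with $|R_1\cap H_z|=1$, take the cheapest admissible node of $H_z\setminus R_1$. Return the set $R_2$ of nodes taken.
\end{enumerate}}

Let $i$ be loaded. By (\ref{eq:conc}), some $v\in K_i$ has $t_v\le e_i$. Applying (\ref{eq:anchor}) to $v$ with $p=0$ shows that
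\begin{equation}\label{eq:center}
B(i,6e_i)\text{ contains a node of $P$ or the support of a bundle.}
\end{equation}
In particular $R_1$ always meets $H_i$. So $R=R_1\cup R_2$ has at least two nodes in $H_z$ for every $z\in\mathcal Z$. Note that $\mathcal Z$ is not random. Define
\[
X=\sum_{z\in\mathcal Z}\one\big[\,|R_1\cap H_z|=1\,\big]\sum_{i\in H_z}f(i)y_i .
\]

\begin{lemma}\label{lem:open}
$\Cf(R_2)\le X$ and $\E[\Cf(R_1)+X]\le\lambda\, f\cdot y$.
\end{lemma}

\begin{proof}
Since $y(H_z)\ge2$, the admissible nodes of $H_z$ other than the cheapest one carry $y$-mass at least 1. So the second cheapest costs at most $\sum_{i\in H_z}f(i)y_i$, which proves the first claim.

We next show that $\Pr[|R_1\cap H_z|=1]\le e^{-4/3}$. If $H_z$ has two or more nodes of $P$, the probability is 0. If it has exactly one, then $x(H_z)\ge\gamma$, and (\ref{eq:avoid}) applies. If it has none, then $x(H_z)\ge2\gamma$, and by (\ref{eq:center}) some bundle is supported in $H_z$. Condition on the node $i$ that this bundle opens. The other blocks have mass at least $2\gamma-1-x_i\ge4/3$ on $H_z-i$. As in (\ref{eq:avoid}), they all miss $H_z-i$ with probability at most $e^{-4/3}$.

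The balls $H_z$ are disjoint, so $\E X\le e^{-4/3}f\cdot y$. Finally, $\gamma+e^{-4/3}<1.931<\lambda$.
\end{proof}

\begin{lemma}\label{lem:backup}
In every outcome, $\Cs(R-p)\le Z_0+2M+19\delta T$ for all $p\in R\setminus Q$.
\end{lemma}

\begin{proof}
We have $\Cs(R)\le Z_0$. The failure of $p$ affects only clients with $d(v,p)=d(v,R)$, and these satisfy $d(v,p)\le3t_v$ by (\ref{eq:cap}). An affected client outside $K_p$ has $d(v,Q)\le4t_v$, and $Q$ survives. So these clients lose at most $g_{4t}(p,Q)\le\delta T$ in total. The clients of $K_p$ lose at most $W_p\,d(p,R-p)$ in total. If $p$ is not loaded, we are done.

Otherwise, some $z\in\mathcal Z$ has $W_z\ge W_p$ and $H_z\cap H_p\ne\emptyset$. Then $r_z\le r_p$, $e_z\le e_p$ and $d(p,z)\le2r_p$. By (\ref{eq:center}), some $a\in R_1$ has $d(a,z)\le6e_z$. If $a\ne p$, then $d(p,a)\le2r_p+6e_p$. If $a=p$, then $H_z$ contains another node of $R$, at distance at most $r_z+6e_z$ from $p$. In both cases
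\[
W_p\,d(p,R-p)\le W_p(2r_p+6e_p)=2M+18\delta T.\qedhere
\]
\end{proof}

\subsection{2-approximation algorithm for RFTFL}

Define
\[
\Phi=\Cf(R_1)+X+\frac1{\delta T}\sum_{p\in Q\cup\{0\}}(Z_p-\E Z_p)^2 .
\]
If $T=0$, the $Z_p$ are constant by Lemma \ref{lem:var}, and we omit the last term. By Lemmas \ref{lem:var} and \ref{lem:open},
\[
\E\Phi\le\lambda\, f\cdot y+\frac5\delta\cdot\frac{3\eta T}{\delta}=\lambda\, f\cdot y+\delta T .
\]

An outcome with $\Phi\le\E\Phi$ can be found deterministically by the method of conditional expectations. To see this, write $I_S=\one[R_1\cap S=\emptyset]$. Then
\[
d(v,R_1-p)=\int_0^{u_v^p}I_{B(v,r)-p}\,dr,\qquad I_SI_{S'}=I_{S\cup S'},\qquad \one[|R_1\cap H|=1]=\sum_{i\in H}(I_{H-i}-I_H),
\]
and $\Cf(R_1)=\sum_if(i)(1-I_{\{i\}})$. So $\Phi$ is an explicit affine combination of polynomially many $I_S$. When some blocks have been fixed, the expectation of $I_S$ is either 0 or a product as in (\ref{eq:avoid}) over the remaining blocks.

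Algorithm $A_{RFTFL}$ runs the following stages for every guess. It discards a guess if a stage cannot be carried out, and it returns the solution of least cost $C_{RFTFL}$ among those found.

\medskip
\noindent{\bf Stage 1:} Solve the linear program (\ref{eq:lp}).

\noindent{\bf Stage 2:} Compute an outcome $R_1$ of $A_{round}(y)$ with $\Phi\le\E\Phi$.

\noindent{\bf Stage 3:} Compute $R_2=A_{backup}(R_1)$, and form $R=R_1\cup R_2$.

\begin{theorem}\label{thm:two}
Algorithm $A_{RFTFL}$ is a deterministic polynomial time 2-approximation for RFTFL.
\end{theorem}

\begin{proof}
Consider the correct guess. For $p\in Q$ we have $\Cs(R-p)\le Z_p$. So Lemmas \ref{lem:open} and \ref{lem:backup} give
\[
C_{RFTFL}(R)\le\Cf(R_1)+X+\max\Big\{Z_0+2M+19\delta T,\ \max_{p\in Q}Z_p\Big\}.
\]
By Lemma \ref{lem:mean}, $\E Z_0+2M\le\Lambda$ and $\E Z_p\le\Lambda$ for $p\in Q$. Also $Z_p-\E Z_p\le\delta T+(Z_p-\E Z_p)^2/(\delta T)$ when $T>0$. Using (\ref{eq:lpval}) and then Lemma \ref{lem:radii}, we obtain
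\begin{align*}
C_{RFTFL}(R)&\le\Phi+\Lambda+20\delta T\\
&\le\lambda N+2\Cb(R^*)+29\delta T\\
&\le2C_{RFTFL}(R^*)-0.06N+203\delta N\\
&\le2C^*_{RFTFL}-(0.06-207\delta)N\ \le\ 2C^*_{RFTFL}.\qedhere
\end{align*}
\end{proof}

\section{Approximation algorithms for $\alpha\_$RFTFL}

\subsection{The worst failure problem and its approximation}\label{sec:wf}

In the {\em worst failure} problem we are given $R$ with $|R|>\alpha$, and we seek $F\subseteq R$ with $|F|\le\alpha$ that maximizes $\Cs(R\setminus F)$. Enumeration solves it in time $n^{O(\alpha)}$. Here we approximate it in polynomial time.

Let $c=2\lfloor\log_2\alpha\rfloor+3$, and let $\sigma_v$ be the distance from $v$ to its $(\alpha+1)$-st nearest node of $R$. For $S\subseteq R$ define
\[
h(S)=\sum_v\omega(v)\min\{\sigma_v,d(v,R\setminus S)\}=\sum_v\omega(v)\int_0^{\sigma_v}\one[R\cap B(v,r)\subseteq S]\,dr .
\]
If $|S|\le\alpha$, then $h(S)=\Cs(R\setminus S)$. The second expression shows that $h$ is supermodular. So for every $\mu$ we can maximize $h(S)-\mu(\alpha+4|S|)$ in polynomial time \cite{GLS}. Binary search on $\mu$ then carries out the first step below.

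\algbox{$A_{wf}(R)$}{
\begin{enumerate}
\item Find $S\subseteq R$ maximizing $h(S)/(\alpha+4|S|)$.
\item Let $\rho_v=\min\{\sigma_v,d(v,R\setminus S)\}$ and $X_v=\{i\in R: d(v,i)<\rho_v/c\}\subseteq S$. Call $v$ {\em active} if $X_v\neq\emptyset$.
\item While there is an active client, choose an active $v$ with the largest $\rho_v$, set $Y\gets X_v$, and do:
\begin{enumerate}
\item Let $Y'$ be the union of the sets $X_{v'}$ that meet $Y$, over active $v'$.
\item If $|Y'|>2|Y|$, set $Y\gets Y'$ and go to (a).
\item Record $Y'$, and deactivate every $v'$ such that $X_{v'}$ meets $Y$.
\end{enumerate}
\item Replace two recorded sets by their union whenever their sizes sum to at most $\alpha$. Let $F_1,\dots,F_m$ be the final sets, with $m=1$ and $F_1=\emptyset$ if nothing was recorded. Return the $F_k$ that maximizes $\Cs(R\setminus F_k)$.
\end{enumerate}}

\begin{lemma}\label{lem:wf}
Algorithm $A_{wf}$ returns a set $F$ with $|F|\le\alpha$ and $\Cs(R\setminus F)\ge\Cw(R)/(5c)$.
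\end{lemma}

\begin{proof}
Consider an iteration of step 3 that starts from $v$. Every active set has diameter less than $2\rho_v/c$. So after the $k$-th execution of (a), all nodes of $Y'$ are at distance less than $(2k+1)\rho_v/c$ from $v$. For $k\le k_0=\lfloor\log_2\alpha\rfloor+1$ this is at most $\sigma_v$, and hence $|Y'|\le\alpha$. If the test in (b) succeeded $k_0$ times, we would have $|Y'|>2^{k_0}>\alpha$. So the loop ends by the $k_0$-th execution, and every recorded set has size at most $\alpha$.

Each $Y$ is a union of active sets. So the final sets $Y$ of different iterations are disjoint, and the recorded sets have total size at most $2|S|$. After step 4, at most one $F_k$ has size at most $\alpha/2$. Hence $m\le1+4|S|/\alpha$.

Every $X_v$ lies in some $F_k$, and then $d(v,R\setminus F_k)\ge\rho_v/c$. So $\sum_k\Cs(R\setminus F_k)\ge h(S)/c$, and
\[
\Cs(R\setminus F)\ge\frac{\alpha}{c}\cdot\frac{h(S)}{\alpha+4|S|}\ge\frac{\Cw(R)}{5c}.
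\]
The last inequality compares $S$ with a worst failure set in step 1.
\end{proof}

\subsection{$4.31$- and $O(\log\alpha)$-approximation algorithms for $\alpha\_$RFTFL}

Let $\theta=10/43$. We round a vector $y\in[0,1]^V$ with $y(V)\ge\alpha+1$ so that every failure in the rounded solution corresponds to deleting a small amount of mass from $y$. A costly failure then yields a valid inequality that $y$ violates.

\algbox{$A_{bundle}(y)$}{
\begin{enumerate}
\item Let $P=\{i:y_i\ge\theta\}$. Put $z_i=y_i$ for $i\notin P$, and $z_i=0$ for $i\in P$.
\item Process all pairs $(v,r)$ with $r\in\{d(v,i):i\in V\}$, by nondecreasing $r$. While $z(B(v,r))\ge\theta$, choose a vector $0\le b\le z$ of mass $\theta$ supported in $B(v,r)$, call it a {\em bundle}, and set $z\gets z-b$.
\item Match the bundles to distinct nodes, each to a node of its own support, at minimum total opening cost. Return the set $R$ consisting of $P$ and the matched nodes.
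\end{enumerate}}

\begin{lemma}\label{lem:bundle}
The matching exists, $\Cf(R)\le f\cdot y/\theta$, and $|R|>\alpha$.
\end{lemma}

\begin{proof}
There are at most $n$ bundles. Assign bundle $b$ to node $i$ to extent $b_i/\theta$. Each bundle is fully assigned, and a node $i\notin P$ receives at most $y_i/\theta<1$. By integrality of the bipartite matching polytope, there is a matching of cost at most $\sum_{i\notin P}f(i)y_i/\theta$. Also $\Cf(P)\le\sum_{i\in P}f(i)y_i/\theta$.

If $k=\alpha+1-|P|$ is positive, then $z(V)\ge k$ initially, whereas $z(V)<\theta$ at the end. So there are more than $k/\theta-1\ge k$ bundles.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $D\ge0$, and let $F\subseteq R$ satisfy $|F|\le\alpha$ and $\Cs(R\setminus F)>\frac{99}{23}D$. Then one can find in polynomial time a linear inequality that is violated by $y$ and satisfied by the indicator vector of every $R'$ with $\Cw(R')\le D$.
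\end{lemma}

\begin{proof}
Put
\[
\rho_v=d(v,R\setminus F),\qquad B_v=\{i:d(v,i)<\rho_v/3\},\qquad g_v=\omega(v)\rho_v/3,\qquad G=\sum_vg_v .
\]
Then $G>\frac{33}{23}D$ and $B_v\cap P\subseteq F$. Let $a=|F\setminus P|$, and let $w$ be the sum of the $a$ bundles matched to $F\setminus P$. So $w\le y$ and $w(V)=\theta a$. We claim that
\begin{equation}\label{eq:residual}
(y-w)(B_v\setminus P)\le\theta\qquad\text{for every }v.
\end{equation}
If $B_v\ne\emptyset$, write $B_v=B(v,r)$ with $r=\max_{i\in B_v}d(v,i)$. Just after the pair $(v,r)$ is processed, $z(B_v)<\theta$. Every bundle formed by then has a support of diameter at most $2r$. If this support meets $B_v$, it lies within distance $3r<\rho_v$ of $v$, and so its matched node is in $F$. Thus at that moment $y-w\le z$ on $B_v\setminus P$, which proves (\ref{eq:residual}).

Now let $\Cw(R')\le D$. For every $U\subseteq V\setminus P$ we have
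\begin{equation}\label{eq:setcut}
\sum_vg_v\,\big|R'\cap B_v\setminus(P\cup U)\big|\ \ge\ (G-D)\Big(1-\frac{|R'\cap U|}{a+1}\Big).
\end{equation}
Indeed, if $|R'\cap U|>a$, the right side is not positive. Otherwise the set $(F\cap P)\cup(R'\cap U)$ has at most $\alpha$ nodes, and we let it fail in $R'$. Each client $v$ with $R'\cap B_v\subseteq P\cup U$ then has no surviving facility in $B_v$, and pays at least $g_v$. These payments total at most $D$. So the other clients have $\sum g_v\ge G-D$, and (\ref{eq:setcut}) follows.

Let $q_i=w_i/y_i$, with $q_i=0$ when $y_i=0$. Average (\ref{eq:setcut}) over a random set $U$ that contains each $i$ with probability $q_i$. This shows that the indicator vector $\chi$ of $R'$ satisfies
\[
\sum_vg_v\sum_{i\in B_v\setminus P}(1-q_i)\chi_i\ \ge\ (G-D)\Big(1-\frac{\sum_iq_i\chi_i}{a+1}\Big).
\]
At $\chi=y$, the left side is at most $\theta G$ by (\ref{eq:residual}). The right side is at least $(G-D)(1-\theta)$, since $\sum_iq_iy_i=\theta a$. The inequality is therefore violated, because $G>\frac{33}{23}D=\frac{1-\theta}{1-2\theta}D$.
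\end{proof}

\begin{theorem}\label{thm:alpha}
The $\alpha\_$RFTFL problem has
\begin{enumerate}
\item a deterministic $4.31$-approximation with running time $n^{O(\alpha)}$ times a polynomial in the input size, and
\item a deterministic $22(2\log_2\alpha+3)$-approximation whose running time is polynomial even when $\alpha$ is part of the input.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose we have a $\beta$-approximation for the worst failure problem. We show how to obtain ratio $4.31\beta$. The two claims then follow from enumeration and from Lemma \ref{lem:wf}, respectively.

For numbers $\Gamma,D\ge 0$, let $\mathcal P$ be the convex hull of the indicator vectors of all $R'$ with $\Cf(R')\le\Gamma$ and $\Cw(R')\le D$. Run the ellipsoid method on $\mathcal P$, answering a query $y$ as follows. If $y$ violates one of $0\le y\le1$, $y(V)\ge\alpha+1$ and $f\cdot y\le\Gamma$, return that inequality. Otherwise compute $R=A_{bundle}(y)$ and a $\beta$-approximate worst failure $F$ for $R$. If $\Cs(R\setminus F)>\frac{99}{23}D$, return the inequality of Lemma \ref{lem:cut}. If not, stop with $R$, which satisfies
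\begin{equation}\label{eq:bifactor}
\Cf(R)+\Cw(R)\le4.3\,\Gamma+\tfrac{99}{23}\,\beta D .
\end{equation}
Since $\mathcal P$ is a $0/1$ polytope, after polynomially many queries the method either stops in this way or certifies that $\mathcal P$ is empty \cite{GLS}.

Let $\Gamma$ and $D$ range over $0$ and the polynomially many powers of $1.001$ needed to cover the possible costs. Among the runs that stop with a solution, keep the one with the smallest right side in (\ref{eq:bifactor}). Some pair bounds the two costs of an optimal solution from above, each within a factor $1.001$. For that pair $\mathcal P\ne\emptyset$. The theorem follows, as $1.001\cdot\frac{99}{23}<4.31$.
\end{proof}

\section{Hardness of approximation}

The first result shows that Theorem \ref{thm:two} is best possible.

\begin{theorem}\label{thm:hardtwo}
For every fixed $\alpha\ge1$ and $0<\epsilon<1$, it is NP-hard to approximate $\alpha\_$RFTFL within $2-\epsilon$.
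\end{theorem}

\begin{proof}
Set cover is NP-hard to approximate within any constant \cite{DS}. Take an instance whose optimum is $k$; the reduction tries every value of $k$.

For each element create a {\em group} of $\alpha$ nodes of opening cost 0. It consists of a center of demand 1, and $\alpha-1$ leaves of demand 0 attached to the center by edges of length $1/\alpha$. Join every two centers by an edge of length 2. For each set create a node of demand 0 and opening cost $\epsilon/(2k)$, and join it to the centers of its elements by edges of length 1.

Open all the groups and an optimal cover. If a whole group fails, then nothing else fails, and the shipping cost is 1. Otherwise at most $\alpha$ clients each pay $1/\alpha$. So the optimum is at most $1+\epsilon/2$, and a $(2-\epsilon)$-approximate solution costs less than 2.

The sets opened by such a solution form a cover. Otherwise, failing the group of an uncovered element would leave its center at distance at least 2 from all survivors. The cover has fewer than $4k/\epsilon$ sets, so we have approximated set cover within a constant.
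\end{proof}

We turn to unbounded $\alpha$. In a weighted graph, the {\em volume} $\mu(S)$ is the fraction of the total degree that belongs to $S$. The {\em expansion} of $S$ is the weight of the edges leaving $S$ divided by the total degree of $S$. The Small-Set Expansion Hypothesis (SSEH) \cite{RS} asserts that for every $\zeta>0$ there is $\mu>0$ for which the following is NP-hard: distinguish graphs in which some set of volume $\mu$ has expansion at most $\zeta$ from graphs in which every such set has expansion at least $1-\zeta$.

Raghavendra, Steurer and Tulsiani \cite[Theorem 3.5]{RST} proved that under SSEH, for every integer $q$ and all $\epsilon,\xi>0$, it is NP-hard to distinguish the following cases.
\begin{description}
\item[Yes:] There are $q$ disjoint sets, each of volume $1/q$ and expansion at most $\epsilon+o(\epsilon)$.
\item[No:] Every set $S$ has expansion at least $\Psi_\epsilon(\mu(S))-\xi/\mu(S)$.
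\end{description}
Here $\Psi_\epsilon$ is the expansion profile of the Gaussian graph with correlation $1-\epsilon/2$. We use only the fact that, for fixed $\epsilon$, $\Psi_\epsilon(\mu)\to1$ as $\mu\to0$.

\begin{lemma}\label{lem:sse}
Assume SSEH. There is an absolute constant $\Delta\ge2$ such that for every integer $L\ge1$ there is $q>4$ for which the following cases are NP-hard to distinguish, given an unweighted multigraph $G$ with $n\ge q$ nodes and maximum degree at most $\Delta$.
\begin{description}
\item[Yes:] The nodes can be partitioned into $q$ parts. Each part $S$ has $0.9n/q\le|S|\le1.1n/q$, and at most $|S|/(2\Delta^L)$ edges leave it.
\item[No:] At least $|S|/8$ edges leave every set $S$ with $n/(Lq)\le|S|\le4n/q$.
\end{description}
\end{lemma}

\begin{proof}
We use the standard degree reduction of \cite{PY}; $\Delta$ is fixed by it below. In the theorem of \cite{RST}, choose first $\epsilon$ small, then $q$ large, and then $\xi$ small. We can ensure that the Yes sets have expansion at most $1/(4\Delta^L)$, and that in the No case all sets of volume in $[1/(4Lq),10/q]$ have expansion at least $0.8$. Scale the weights to a large polynomial total and round them to integers. This changes all volumes and normalized cut weights by $o(1)$. We obtain an unweighted multigraph $H$. Its Yes parts have volume in $[0.9/q,1.1/q]$ and expansion at most $1/(2\Delta^L)$. In the No case, all its sets of volume in $[1/(2Lq),8/q]$ have expansion at least $1/2$.

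The nodes of $G$ are the half-edges of $H$, and the two halves of each edge are joined. On the {\em cloud} of half-edges at each node of $H$, place an expander of degree at most $\Delta-1$ in which every set of at most half the cloud has at least as many leaving edges as nodes. Such expanders exist for an absolute constant $\Delta$ and can be built in polynomial time. The Yes case carries over by taking unions of clouds.

In the No case, take $S$ in the stated range, and let $S'$ be the union of the clouds that have at least half their nodes in $S$. At least $|S\triangle S'|$ expander edges leave $S$, so we may assume $|S\triangle S'|<|S|/8$. Then $\frac78|S|\le|S'|\le\frac98|S|$, so at least $|S'|/2$ edges of $H$ leave $S'$. At least $|S'|/2-|S\triangle S'|\ge|S|/8$ of them also leave $S$.
\end{proof}

\begin{theorem}\label{thm:sse}
Assume SSEH. When $\alpha$ is part of the input, it is NP-hard to approximate $\alpha\_$RFTFL within any constant $\rho\ge1$.
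\end{theorem}

\begin{proof}
Let $\kappa=8\Delta+1$, choose an integer $K>9\rho(\rho\kappa+2)$, and apply Lemma \ref{lem:sse} with $L=K^2$. Put $\alpha=\lceil3n/q\rceil$, so that $\alpha\le4n/q<n$. Give the edges of $G$ length 1, and add an edge of length $L$ between every two of its nodes. These {\em original} nodes have demand 1 and opening cost 0. Attach to each of them $K$ {\em spare} nodes by edges of length 1. A spare node has demand 0 and opening cost $\rho\kappa\alpha/n$. We show that a $\rho$-approximate solution opens more than $n$ spare nodes exactly in the Yes case.

In the No case, open only the original nodes, and let a set $F$ of them fail. Let $F_s$ be the set of original nodes at distance at least $s$ from all survivors. The shipping cost is $\sum_{s=1}^L|F_s|$. A node of $F_s$ with a $G$-neighbor outside $F_s$ is not in $F_{s+1}$. So $|F_{s+1}|\le(1-\frac1{8\Delta})|F_s|$ as long as $|F_s|\ge n/(Lq)$. The shipping cost is therefore at most $8\Delta\alpha+n/q\le\kappa\alpha$. A $\rho$-approximate solution costs at most $\rho\kappa\alpha$, and hence opens at most $n$ spare nodes.

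In the Yes case, first consider opening all nodes. After a failure, at most $\alpha/K$ clients have lost both their own node and all its spares, and each of these pays at most $L$. The other clients pay at most $\alpha$ in total. So the optimum is at most
\[
K\rho\kappa\alpha+L\alpha/K+\alpha\le K(\rho\kappa+2)\alpha<\frac{L\alpha}{9\rho}.
\]
Now consider any solution with at most $n$ spare nodes. Some part $S$ has at most $n/q$ of them attached to it. Let $S$ and these spares fail; they number at most $2.1n/q\le\alpha$. At most $|S|/(2\Delta^L)$ nodes of $S$ have a $G$-neighbor outside $S$. So at most $|S|/2$ nodes of $S$ are at distance less than $L$ from an original node outside $S$. The shipping cost is thus at least $L|S|/2\ge0.45Ln/q\ge L\alpha/9$, and the solution is not $\rho$-approximate.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ASS} H.-C. An, M. Singh and O. Svensson. LP-based algorithms for capacitated facility location. FOCS 2014.
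\bibitem{AP} B. Awerbuch and D. Peleg. Sparse partitions. FOCS 1990.
\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart. {\em Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{BA} J. Byrka and K. Aardal. An optimal bifactor approximation algorithm for the metric uncapacitated facility location problem. {\em SIAM J. Comput.} 39, 2010.
\bibitem{BGS} J. Byrka, M. Ghodsi and A. Srinivasan. LP-rounding algorithms for facility-location problems. arXiv:1007.3611, 2010.
\bibitem{BSS} J. Byrka, A. Srinivasan and C. Swamy. Fault-tolerant facility location: a randomized dependent LP-rounding algorithm. IPCO 2010.
\bibitem{CYT} S. Cai, W. Yang and Y. Tang. Approximating soft-capacitated facility location problem with uncertainty. arXiv:1207.0271, 2012.
\bibitem{CFLP} R. Carr, L. Fleischer, V. Leung and C. Phillips. Strengthening integrality gaps for capacitated network design and covering problems. SODA 2000.
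\bibitem{CP} S. Chechik and D. Peleg. Robust fault tolerant uncapacitated facility location. STACS 2010, 191--202. Journal version in {\em Theoret. Comput. Sci.}, 2014.
\bibitem{CVZ} C. Chekuri, J. Vondr\'ak and R. Zenklusen. Dependent randomized rounding via exchange properties of combinatorial structures. FOCS 2010.
\bibitem{CS} F. Chudak and D. Shmoys. Improved approximation algorithms for the uncapacitated facility location problem. {\em SIAM J. Comput.} 33, 2003.
\bibitem{CSM} R. Church, M. Scaparra and R. Middleton. Identifying critical infrastructure: the median and covering facility interdiction problems. {\em Ann. Assoc. Amer. Geographers} 94, 2004.
\bibitem{DS} I. Dinur and D. Steurer. Analytical approach to parallel repetition. STOC 2014.
\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz and A. Schrijver. {\em Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{GK} S. Guha and S. Khuller. Greedy strikes back: improved facility location algorithms. {\em J. Algorithms} 31, 1999.
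\bibitem{HHLLS} M. Hajiaghayi, W. Hu, J. Li, S. Li and B. Saha. A constant factor approximation algorithm for fault-tolerant $k$-median. arXiv:1307.2808, 2013.
\bibitem{HMM} M. Hajiaghayi, M. Mahdian and V. Mirrokni. Metric facility location at the approximation threshold. arXiv:2611.35229, 2026.
\bibitem{KPS} S. Khuller, R. Pless and Y. Sussmann. Fault tolerant $K$-center problems. {\em Theoret. Comput. Sci.} 242, 2000.
\bibitem{LXDX} Y. Li, D. Xu, D. Du and N. Xiu. Improved approximation algorithms for the robust fault-tolerant facility location problem. {\em Inform. Process. Lett.} 112, 361--364, 2012.
\bibitem{OAI} OpenAI. The approximation threshold for metric $k$-median. Preprint, September 2026.
\bibitem{PY} C. Papadimitriou and M. Yannakakis. Optimization, approximation, and complexity classes. {\em J. Comput. Syst. Sci.} 43, 1991.
\bibitem{RS} P. Raghavendra and D. Steurer. Graph expansion and the unique games conjecture. STOC 2010.
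\bibitem{RST} P. Raghavendra, D. Steurer and M. Tulsiani. Reductions between expansion problems. arXiv:1011.2586, 2010.
\bibitem{SS} C. Swamy and D. Shmoys. Fault-tolerant facility location. {\em ACM Trans. Algorithms} 4, 2008.
\bibitem{YC} L. Yan and M. Chrobak. LP-rounding algorithms for the fault-tolerant facility placement problem. arXiv:1205.1281, 2012.
\end{thebibliography}

\end{document}
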